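\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\Z{{\mathcal Z}}
\def\F{{\mathcal F}}

\begin{document}

\centerline{\large\bf Increasing paths on $N$-ary trees: limit laws at every generation}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} Give i.i.d.\ uniform labels to the vertices of an $N$-ary tree, give label $0$ to the root, and let $Z_{N,k}$ count the increasing paths of length $k$ from the root. We find the asymptotic law of $Z_{N,k}$ as $N\to\infty$ along every sequence $k=k(N)$. Before generation $eN-\frac32\log N$, the suitably normalized population converges in law to a positive martingale limit. Within bounded distance of this generation, it converges to a mixed compound Poisson variable. After it, we obtain an asymptotic equivalent of the survival probability and a conditional limit law. In particular, survival up to generation $eN$ has probability of exact order $N^{-3/2}\log N$. We also give an equivalent of the probability of early extinction.
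\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{The model}

Let $T^{(N)}$ be the infinite tree with root $\varnothing$ in which every vertex has $N\ge2$ children. We write $|\sigma|$ for the generation of a vertex $\sigma$, and $\sigma_j$ for its ancestor in generation $j$. The vertices carry independent labels $x_\sigma$, uniform on $[0,1]$, and $\P_x$ is the law given $x_\varnothing=x$. The accessible population in generation $k$ is
\[
Z_{N,k}:=\#\{\sigma:\ |\sigma|=k,\ x_\varnothing<x_{\sigma_1}<\cdots<x_{\sigma_k}\}.
\]
Its mean under $\P_0$ is $m_k(N)$, where $m_k(t):=t^k/k!$ for $t\ge0$ and $m_k(t):=0$ for $t<0$.

Nowak and Krug \cite{NK} introduced this model to describe sequences of mutations which increase fitness at every step. Roberts and Zhao \cite{RZ} showed that the population dies out near generation $eN$. With $\theta(\alpha):=\alpha(1-\log\alpha)$, Chen \cite[Theorem 1.1]{Chen} proved that
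\begin{equation}\label{eq:chen}
\begin{array}{ll}
\log Z_{N,\lfloor\alpha N\rfloor}=\theta(\alpha)N+o(N)\quad \P_0\text{-a.s.}&\text{if }0<\alpha<e,\\[2pt]
\P_0(Z_{N,\lfloor eN\rfloor}\ge1)=N^{-3/2+o(1)},&\\[2pt]
\log\P_0(Z_{N,\lfloor\alpha N\rfloor}\ge1)=\theta(\alpha)N+o(N)&\text{if }\alpha>e.
\end{array}
\end{equation}
The same paper shows that the probability of reaching generation $eN-\beta\log N$ tends to $1$ if $\beta>3/2$ and to $0$ if $\beta<3/2$, and it finds a limit law for $Z_{N,N}$. It leaves three questions open: the order of $Z_{N,\lfloor\alpha N\rfloor}$ for $2\le\alpha<e$, the order of the survival probability at generation $eN$, and the survival probability when $\beta=3/2$. We answer all three, as special cases of results which cover every generation.

\subsection{Main results}

The limits are expressed through the \emph{Poisson tree}. Its root is born at time $0$. An individual $\sigma$ born at time $S(\sigma)$ has children at the points of a Poisson process of rate $1$ on $(S(\sigma),\infty)$, independently of the others. We use $\p$ and $\e$ for this tree and for auxiliary variables. Put $V(\sigma):=eS(\sigma)-|\sigma|$ and $\tau_n:=\min_{|\sigma|=n}S(\sigma)$, and define
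\begin{align*}
W(\alpha)&:=\lim_{n\to\infty}\sum_{|\sigma|=n}\alpha^ne^{-\alpha S(\sigma)}\quad(0<\alpha<e),& W(0)&:=1,\\
D&:=\lim_{n\to\infty}\sum_{|\sigma|=n}V(\sigma)e^{-V(\sigma)},\\
C(\alpha)&:=\lim_{n\to\infty}\alpha^n\,\e\big[e^{-\alpha\tau_n}\big]\quad(e<\alpha<\infty),& C(\infty)&:=1.
\end{align*}
We shall see that these limits exist and are positive and finite, almost surely for the first two. The behavior of $Z_{N,k}$ is governed by
\[
\zeta=\zeta_{N,k}:=k-eN+\tfrac32\log N .
\]
In all statements, $k=k(N)\ge1$ is an integer and $N\to\infty$.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] Suppose that $\zeta\to-\infty$ and $k/N\to\alpha\in[0,e]$. Then, in law under $\P_0$,
\[
\frac{Z_{N,k}}{m_k(N)}\to W(\alpha)\quad\text{if }\alpha<e,\qquad\quad
\frac{eN}{|\zeta|}\,\frac{Z_{N,k}}{m_k(N)}\to2D\quad\text{if }\alpha=e.
\]
\item[(ii)] Suppose that $\zeta\to+\infty$. Then
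\[
\P_0(Z_{N,k}\ge1)\sim C\Big(e+\frac\zeta N\Big)\,m_k(N).
\]
The function $C$ is continuous on $(e,\infty]$, and there is $c_*\in(0,\infty)$ such that $C(\alpha)\sim c_*\sqrt{2\pi e}\,(\alpha-e)$ as $\alpha\downarrow e$.
\end{itemize}
\end{theorem}

For $k=\lfloor\alpha N\rfloor$, this sharpens each line of \eqref{eq:chen}. We write $\{y\}$ for the fractional part of $y$.

\begin{corollary}\label{cor:fixed}
Fix $\alpha>0$. Let $k=\lfloor\alpha N\rfloor$ and $A_N:=\alpha^{\{\alpha N\}}e^{\theta(\alpha)N}/\sqrt{2\pi\alpha N}$.
\begin{itemize}
\item[(i)] If $\alpha<e$, then under $\P_0$ we have $Z_{N,k}/A_N\to W(\alpha)$ in law, and $\log Z_{N,k}=\theta(\alpha)N+O(\log N)$ almost surely.
\item[(ii)] If $\alpha=e$, then $\P_0(Z_{N,k}\ge1)\sim\frac32\,c_*\,e^{\{eN\}}\,N^{-3/2}\log N$.
\item[(iii)] If $\alpha>e$, then $\P_0(Z_{N,k}\ge1)\sim C(\alpha)A_N$.
\end{itemize}
\end{corollary}

The next theorem describes the critical window, and the population conditioned to outlive it.

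\begin{theorem}\label{thm:window}
There are probability laws $\nu_\alpha$ on $\{1,2,\dots\}$, for $\alpha\in[e,\infty]$, with the following properties under $\P_0$.
\begin{itemize}
\item[(i)] If $\zeta\to x\in\mathbb R$, then $Z_{N,k}$ converges in law to $\xi_1+\cdots+\xi_{\mathcal N}$. Here, given $D$, the variable $\mathcal N$ is Poisson with mean $c_*e^{-x}D$, and the $\xi_i$ are i.i.d.\ with law $\nu_e$ and independent of $\mathcal N$. Moreover,
\begin{equation}\label{eq:height}
\sup_{k\ge1}\Big|\P_0(Z_{N,k}=0)-\e\big[\exp(-c_*e^{-\zeta_{N,k}}D)\big]\Big|\to0.
\end{equation}
\item[(ii)] If $\zeta\to+\infty$ and $k/N\to\alpha\in[e,\infty]$, then the law of $Z_{N,k}$ given $Z_{N,k}\ge1$ converges to $\nu_\alpha$.
\end{itemize}
\end{theorem}

Every sequence $k(N)$ has a subsequence covered by one of these statements. By \eqref{eq:height}, the last nonempty generation is close in law to $\lfloor eN-\frac32\log N+\log(c_*D)+G\rfloor$, where $G$ is an independent standard Gumbel variable. Its lower tail is given by our last result.

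\begin{proposition}\label{prop:ext}
If $k\to\infty$ and $\zeta\to-\infty$, then
\[
\P_0(Z_{N,k}=0)\sim\big(\e[\tau_{k-1}]/N\big)^N .
\]
There is a constant $b_*$ such that $e\,\e[\tau_{k-1}]=k+\frac32\log k+b_*+o(1)$. In particular, for $k=\lfloor\alpha N\rfloor$ with $0<\alpha<e$,
\[
\P_0(Z_{N,k}=0)\sim\big(e^{b_*}k^{3/2}\big)^{1/\alpha}\Big(\frac k{eN}\Big)^N.
\]
\end{proposition}

\begin{remark}\label{rem:ext}
The proofs give Theorems \ref{thm:main} and \ref{thm:window} on any Galton--Watson tree whose offspring law has mean $N$ and variance $o(N^2)$. They also give them under $\P_x$, with $N$ replaced by $N(1-x)$, as soon as $N(1-x)\to\infty$. This includes the uniform temporal trees of Atamanchuk, Devroye and Lugosi \cite{ADL}, who found the first order of their height. We have no closed form for $c_*$, $b_*$ or $C(\alpha)$.
\end{remark}

The link between the two trees is Lemma \ref{lem:compare}, which compares their generating functions, and in particular their survival probabilities, up to a factor $N/(N-1)$. For the $N$-ary tree, the lower bound of that lemma is in \cite[Appendix A]{Chen}. The upper bound appears to be new.

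The Poisson tree is a branching random walk, and part of what we need about it is known. Addario-Berry and Ford \cite{AF} computed $\e[\tau_n]$ up to $O(1)$. A\"id\'ekon's theorem \cite{Aidekon} gives the limit law of $\tau_n$, as Itoh \cite{Itoh} observed, and Madaule \cite{Madaule} found the limit of the extremal process. For the population in the linear regime, see Biggins \cite{Biggins} and, on recursive trees, Fuchs, Hwang and Neininger \cite{FHN}. For precise large deviations, see Rouault \cite{Rouault} and Luo \cite{Luo}. Our Propositions \ref{prop:bulk}, \ref{prop:far} and \ref{prop:window} are versions of these results, and we include short proofs in the form we need.

The main work lies in Propositions \ref{prop:near} and \ref{prop:moderate}, which treat all sublinear distances from the window. For general branching random walks, Chataignier and Luo \cite{CL} obtained the survival probability at distances $O(\sqrt n)$, and left the range between $\sqrt n$ and $n$ open. For branching Brownian motion, analogous results in the whole sublinear range are due to Chataignier \cite{Chataignier} for the probability and to Flath \cite{Flath} for the population; see also \cite{CHL}. Our proofs adapt two ideas of Bramson \cite{Bramson}, a Feynman--Kac formula along bridges and the insensitivity of bridges to logarithmic changes of a barrier. They reach the whole range thanks to a uniform estimate of Ford \cite{Ford} on order statistics.

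Section \ref{s:basic} contains the comparison and the estimates on paths. Theorem \ref{thm:main} and Corollary \ref{cor:fixed} are proved in Section \ref{s:main}, and Theorem \ref{thm:window} and Proposition \ref{prop:ext} in Section \ref{s:critical}. The letters $c,c'$ denote positive finite constants which may change from line to line, and $y_+:=\max(y,0)$.

\section{Basic tools for increasing paths}\label{s:basic}

\subsection{Comparison of generating functions}

Let $\Z_n(t):=\#\{|\sigma|=n:S(\sigma)\le t\}$ in the Poisson tree. Fix $\rho\in(0,1]$ and set, with $0^0=1$,
\[
u_n(t):=1-\e\big[(1-\rho)^{\Z_n(t)}\big],\qquad
u^{(N)}_n(t):=1-\E_{1-t/N}\big[(1-\rho)^{Z_{N,n}}\big],
\]
the latter for $0\le t\le N$. For $\rho=1$ these are survival probabilities. On $t\ge0$ we have $u_0=\rho$, and decomposing at the first generation gives
\begin{equation}\label{eq:rec}
u_n=g(v_n),\qquad\text{where }v_n(t):=\int_0^tu_{n-1}(s)\,ds,\quad g(v):=1-e^{-v}.
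\end{equation}
In view of Remark \ref{rem:ext}, we allow $T^{(N)}$ to be a Galton--Watson tree in the following lemma. Its offspring variable $\xi$ has mean $N>1$, and $\Lambda:=\e[\xi^2]/N^2$. For the $N$-ary tree, $\Lambda=1$.

\begin{lemma}\label{lem:compare}
For all $n\ge0$, $0\le t\le N$ and $\rho\in(0,1]$,
\[
\frac1\Lambda\,u_n(t)\le u_n^{(N)}(t)\le\frac N{N-1}\,u_n(t).
\]
\end{lemma}

\begin{proof}
We have $u_0^{(N)}=\rho$ and
\begin{equation}\label{eq:recN}
u_n^{(N)}(t)=g_N\Big(\int_0^tu_{n-1}^{(N)}(s)\,ds\Big),\qquad g_N(v):=1-\e\big[(1-v/N)^\xi\big].
\end{equation}
Put $\lambda:=N/(N-1)$. For $0\le v\le N$,
\[
\Lambda^{-1}g(\Lambda v)\le1-\e\big[e^{-v\xi/N}\big]\le g_N(v)\le1-(1-v/N)^N\le\lambda\,g(v/\lambda).
\]
The second inequality follows from $1-y\le e^{-y}$, and the third from Jensen's inequality. For the other two, both sides vanish at $v=0$ and we compare derivatives. Jensen's inequality for the size-biased law of $\xi$ gives $e^{-\Lambda v}\le\e[\frac\xi Ne^{-v\xi/N}]$, and clearly $(1-v/N)^{N-1}\le e^{-v/\lambda}$.

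The lemma holds for $n=0$. If it holds for $n-1$, then
\[
u_n^{(N)}(t)\le\lambda\,g\Big(\lambda^{-1}\int_0^tu^{(N)}_{n-1}\Big)\le\lambda\,g\Big(\int_0^tu_{n-1}\Big)=\lambda\,u_n(t),
\]
and the lower bound follows in the same way.
\end{proof}

Since $\rho$ is arbitrary, the Laplace transforms of $Z_{N,k}$ under $\P_0$ and of $\Z_k(N)$ differ by $o(1)$, uniformly in $k$ and in the argument. The two variables therefore have the same limit laws under any positive normalization.

\subsection{Facts on the Poisson tree}

Let $\F_j$ be generated by the birth times in the first $j$ generations. For $F\ge0$, the Campbell formula gives
\begin{equation}\label{eq:mto}
\e\sum_{|\sigma|=n,\ S(\sigma)\le t}F\big(S(\sigma_1),\dots,S(\sigma_n)\big)=m_n(t)\,\e\big[F(U_1,\dots,U_n)\big],
\end{equation}
where $U_1<\cdots<U_n$ are the order statistics of $n$ independent uniform points of $[0,t]$. Also, $\e\sum_{|\sigma|=n}e^{-\alpha S(\sigma)}=\alpha^{-n}$ for $\alpha>0$.

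The positions $V(\sigma)$ form a non-lattice branching random walk. The sums $\sum_{|\sigma|=1}V(\sigma)^ie^{-V(\sigma)}$ have means $1,0,1$ for $i=0,1,2$. Moreover, $\sum_{|\sigma|=1}(1+V(\sigma)_+)e^{-V(\sigma)}$ has a finite second moment. So the assumptions of \cite{Aidekon}, which allow infinitely many children, are satisfied. Write
\[
M_n:=\min_{|\sigma|=n}V(\sigma)=e\tau_n-n,\qquad D_n:=\sum_{|\sigma|=n}V(\sigma)e^{-V(\sigma)}.
\]

\begin{fact}[{\cite[Section 1 and Section 3.1]{Aidekon}}]\label{fact:A}
\begin{itemize}
\item[(a)] Almost surely, $M_n\to\infty$ and $D_n\to D\in(0,\infty)$.
\item[(b)] $\p(M_n\le\frac32\log n-y)\le c(1+y)e^{-y}$ for all $n\ge1$ and $y\ge0$.
\item[(c)] There is $C^*\in(0,\infty)$ such that $\p(M_n\ge\frac32\log n+y)\to\e[\exp(-C^*e^yD)]$ for every $y\in\mathbb R$.
\end{itemize}
\end{fact}

For $n\ge1$, define
\[
d_n(s):=n+\tfrac32\log n-es,
\]
and let $t_n$ be the zero of $d_n$. We have $\rho\,\p(\tau_n\le s)\le u_n(s)\le\p(\tau_n\le s)$, and $\p(\tau_n\le t_n)>0$ for each $n$. Hence (b) and (c) give, for all $n\ge1$,
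\begin{equation}\label{eq:apriori}
u_n(s)\le\p(\tau_n\le s)\le c\,e^{-d_n(s)/2},\qquad\quad u_n(s)\ge c'\rho\quad\text{if }d_n(s)\le0.
\end{equation}

\begin{lemma}\label{lem:ratio}
Let $n\ge1$, $t>0$ and $\alpha_n:=n/t$. For $0\le j\le n$ and $s\ge0$,
\[
\frac{m_{n-j}(t-s)}{m_n(t)}\le c\sqrt{\frac{n+1}{n+1-j}}\;\alpha_n^je^{-\alpha_ns}\le c\sqrt{j+1}\;\alpha_n^je^{-\alpha_ns}.
\]
If $n\to\infty$ and $\alpha_n\to\alpha\in(0,\infty)$, the left-hand side tends to $\alpha^je^{-\alpha s}$ for fixed $j$ and $s$.
\end{lemma}

\begin{proof}
With $\pi_i(y):=e^{-y}m_i(y)$, the ratio equals $\alpha_n^je^{-\alpha_ns}\,\pi_{n-j}(\alpha_n(t-s))/\pi_n(n)$. Now $\pi_i(y)\le\pi_i(i)$, and $\pi_i(i)$ is of order $(i+1)^{-1/2}$. This gives the bounds. The limit follows directly from the definition of $m_n$.
\end{proof}

For $1\le j\le n$, the density of $(U_1,\dots,U_j)$ is $m_{n-j}(t-s_j)/m_n(t)$ on $\{0<s_1<\cdots<s_j\}$. By Scheff\'e's lemma, when $n\to\infty$ and $n/t\to\alpha\in(0,\infty)$, this vector converges in total variation to the first $j$ points of a Poisson process of rate $\alpha$.

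\begin{lemma}\label{lem:moment}
Let $X=\sum_{|\sigma|=n}F(S(\sigma_1),\dots,S(\sigma_n))$ be integrable, with $F\ge0$. For $|\omega|=j\le n$, let $\psi(\omega)$ be the conditional expectation, given $\F_j$, of the part of this sum indexed by the descendants of $\omega$. Then for $1<p\le2$ and $0\le J\le n$,
\[
\e\Big[\big|X-\e[X|\F_J]\big|^p\,\Big|\,\F_J\Big]\le c_p\sum_{j=J+1}^n\e\Big[\sum_{|\omega|=j}\psi(\omega)^p\,\Big|\,\F_J\Big].
\]
\end{lemma}

\begin{proof}
Given $\F_{j-1}$, the pairs (parent, birth time) of generation $j$ form a Poisson process, and $\e[X|\F_j]-\e[X|\F_{j-1}]$ is the compensated sum of $\psi$ over its points. Apply Burkholder's inequality together with $(\sum a_i^2)^{p/2}\le\sum|a_i|^p$, first to the martingale $\e[X|\F_j]$ and then to each compensated sum.
\end{proof}

\subsection{Paths above a barrier}

Let $r\ge1$ be an integer, let $\beta\in[1,2]$, and let $a,b\in\mathbb R$ satisfy $L:=\beta r+b-a>0$. Let $U_1<\cdots<U_{r-1}$ be ordered uniform points of $[0,L]$, with $U_0=0$ and $U_r=L$. We call
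\[
Y_j:=a+U_j-\beta j,\qquad0\le j\le r,
\]
a \emph{bridge} from $a$ to $b$ with $r$ steps and slope $\beta$. Given $Y_j$, its two parts are independent bridges with the same slope. Put
\[
\varphi_j:=3\log\big(1+\min(j,r-j)\big),\qquad\text{so that }\sum_{j=0}^re^{-\varphi_j/2}\le c.
\]
Omitting $\beta$ from the notation, we define
\[
B_r(a,b):=\p(Y_j\ge0\text{ for all }j),\qquad B_r^\pm(a,b):=\p(Y_j\ge\mp\varphi_j\text{ for all }j).
\]
These quantities are set to $0$ when $L\le0$. Note that $B_r^-\le B_r\le B_r^+$.

\begin{fact}[{\cite[Theorem 1]{Ford}}]\label{fact:F}
Let $U_1<\cdots<U_n$ be ordered uniform points of $[0,1]$. Uniformly in $n\ge1$ and $u,v>0$ such that $w:=u+v-n>0$,
\[
\p\Big(U_j\ge\frac{j-u}v\text{ for all }j\le n\Big)=1-e^{-2uw/n}+O\Big(\frac{u+w}n\Big).
\]
\end{fact}

\begin{lemma}\label{lem:bridge}
For $r\ge1$, $\beta\in[1,2]$ and $a,b\ge1$ with $L>0$,
\[
B_r^+(a,b)\le c\,\frac{ab}r,\qquad
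\Big|\frac r{2ab}B_r^\pm(a,b)-1\Big|\le c\Big(a^{-1/4}+b^{-1/4}+\frac{ab}r+\beta-1\Big).
\]
\end{lemma}

\begin{proof}
Both bounds are trivial when $ab>r/2$, also with $B_r$ in place of $B_r^\pm$. So let $ab\le r/2$, which implies $r\ge2$ and $L\ge r/2$. Fact \ref{fact:F} with $n=r-1$, $u=a/\beta$, $v=L/\beta$ and $w=1+b/\beta$ gives
\[
B_r(a,b)=1-\exp\Big(-\frac{2a(b+\beta)}{\beta^2(r-1)}\Big)+O\Big(\frac{a+b}r\Big).
\]
Hence both bounds hold for $B_r$, for all admissible parameters. It remains to show that
\begin{equation}\label{eq:gap}
B_r^+(a,b)-B_r^-(a,b)\le c\,(a^{3/4}b+ab^{3/4})/r.
\end{equation}

Suppose that $Y_i\ge-\varphi_i$ for all $i$, while $Y_i<\varphi_i$ for some $i$. Then there is $1\le j\le r-1$ with
\[
|Y_j|\le\varphi_j\qquad\text{and}\qquad\min_iY_i\ge-\varphi_j .
\]
Indeed, take a point where $Y$ is minimal if the minimum is negative, and any $j$ with $Y_j<\varphi_j$ otherwise. The density of $U_j$ at $s$ is $\frac{r-1}L\,\p(\mathrm{Bin}(r-2,s/L)=j-1)$, which is at most $c\min(j,r-j)^{-1/2}$ by Stirling's formula. Given $Y_j\in[-\varphi_j,\varphi_j]$, shift both parts of the bridge up by $\varphi_j+1$ and use the first bound for $B_j$ and $B_{r-j}$. Since $\varphi_j\ge1$, the left-hand side of \eqref{eq:gap} is at most
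\[
c\sum_{j=1}^{r-1}\frac{\varphi_j^5}{\min(j,r-j)^{1/2}}\,\min\Big(1,\frac aj\Big)\min\Big(1,\frac b{r-j}\Big).
\]
The terms with $j\le r/2$ contribute at most $c\frac br\sum_{j\ge1}j^{-1/4}\min(1,a/j)\le c\,a^{3/4}b/r$. The other terms are symmetric, and \eqref{eq:gap} follows.
\end{proof}

\section{Away from the critical window: Proof of Theorem \ref{thm:main}}\label{s:main}

We first work in the Poisson tree. The pair $(n,t)$ runs through a sequence with $n\ge1$ and $t>0$, and we write
\[
\alpha_n:=n/t,\qquad z:=d_n(t)=n+\tfrac32\log n-et .
\]

\subsection{The size of the population}

\begin{proposition}\label{prop:bulk}
If $t\to\infty$ and $\alpha_n\to\alpha\in[0,e)$, then $\Z_n(t)/m_n(t)\to W(\alpha)$ in probability. Moreover $W(\alpha)>0$ almost surely.
\end{proposition}

\begin{proof}
Since $p^{1/(p-1)}\to e$ as $p\downarrow1$, we can choose $p\in(1,2]$ with $\alpha^{p-1}<p$. Let $X:=\Z_n(t)/m_n(t)$. In Lemma \ref{lem:moment} we have $\psi(\omega)=m_{n-j}(t-S(\omega))/m_n(t)$, so Lemma \ref{lem:ratio} gives
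\[
\e\big|X-\e[X|\F_J]\big|^p\le c\sum_{j>J}(j+1)\big(\alpha_n^{p-1}/p\big)^j .
\]
If $\alpha=0$, take $J=0$ to conclude. If $\alpha>0$, Lemma \ref{lem:ratio} and dominated convergence show that, for fixed $J$, almost surely,
\[
\e[X|\F_J]\to W_J(\alpha):=\sum_{|\omega|=J}\alpha^Je^{-\alpha S(\omega)}.
\]
The positive martingale $W_J(\alpha)$ converges to $W(\alpha)$, and letting $J\to\infty$ proves the convergence of $X$.

Lemma \ref{lem:moment} also shows that $W_J(\alpha)$ is bounded in $L^p$, so $\e[W(\alpha)]=1$. By Fatou's lemma, $W(\alpha)\ge\sum_{|\omega|=1}\alpha e^{-\alpha S(\omega)}W^{(\omega)}$, with infinitely many independent copies $W^{(\omega)}$ of $W(\alpha)$. Hence $W(\alpha)>0$ almost surely.
\end{proof}

\begin{proposition}\label{prop:near}
If $z\to-\infty$ and $z=o(n)$, then $\displaystyle\frac n{|z|}\,\frac{\Z_n(t)}{m_n(t)}\to2D$ in probability.
\end{proposition}

\begin{proof}
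Put
\[
\varepsilon:=\frac{3\log n}{2(n+1)},\qquad Y(\sigma):=V(\sigma)-\varepsilon|\sigma|,\qquad y:=|z|-1,\qquad A:=\frac yn\,m_n(t).
\]
We must show that $\Z_n(t)/A\to2D$. By concavity and convexity in $j$ respectively, for $1\le j\le n$,
\begin{equation}\label{eq:convex}
\varepsilon j\le\tfrac32\log(j+1),\qquad\Big(\frac{n+1}{n+1-j}\Big)^{3/2}\le c\,e^{\varepsilon j}.
\end{equation}
Note that $et-(1+\varepsilon)(n+1)=y$. Thus, when \eqref{eq:mto} is applied to the descendants of an individual $\omega$ of generation $j$, the values of $Y$ along the path are the first values of a bridge from $Y(\omega)$ to $y$, with $n+1-j$ steps and slope $1+\varepsilon$.

Fix $h\ge1$ and an integer $J\ge1$. Take $n$ large, and define $\varphi$ with $r:=n+1-J$. Let
\[
\Z^\pm:=\#\big\{|\sigma|=n:\ S(\sigma)\le t,\ Y(\sigma_j)\ge\mp(h+\varphi_{j-J})\text{ for }J\le j\le n\big\}.
\]
If $\Z_n(t)\ne\Z^+$, then $M_j<\varepsilon j-h-\varphi_{j-J}$ for some $J\le j\le n$. By \eqref{eq:convex} and Fact \ref{fact:A}(b),
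\begin{equation}\label{eq:union}
\p(\Z_n(t)\ne\Z^+)\le c\sum_{j=J}^ne^{-(h+\varphi_{j-J})/2}\le c\,e^{-h/2}.
\end{equation}

\emph{First moments.} We have
\[
\frac{\e[\Z^\pm|\F_J]}A=\sum_{|\omega|=J}\frac{m_{n-J}(t-S(\omega))}{m_n(t)}\cdot\frac ny\,B_r^\pm\big(Y(\omega)\pm h,\,y\pm h\big).
\]
Work on the event $\{M_J\ge h+2\}$. By Lemma \ref{lem:ratio}, the first factor tends to $e^{-V(\omega)}$, and it is at most $c_Je^{-2S(\omega)}$ for large $n$. By Lemma \ref{lem:bridge}, the second factor is at most $cV(\omega)$. Since $y\to\infty$ and $y/r\to0$, the same lemma shows that its limit points lie within $2h+cV(\omega)^{3/4}$ of $2V(\omega)$. Dominated convergence gives, almost surely on this event,
\[
\limsup_{n\to\infty}\Big|\frac{\e[\Z^\pm|\F_J]}A-2D_J\Big|\le c\big(hM_J^{-1}+M_J^{-1/4}\big)D_J .
\]
By Fact \ref{fact:A}(a), for each fixed $h$,
\begin{equation}\label{eq:first}
\lim_{J\to\infty}\limsup_{n\to\infty}\Big|\frac{\e[\Z^\pm|\F_J]}A-2D\Big|=0\qquad\text{almost surely.}
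\end{equation}

\emph{Variance.} Apply Lemma \ref{lem:moment} to $\Z^-$ with $p=2$. Let $|\omega|=j\in(J,n]$. Then $\psi(\omega)=0$ unless $Y(\omega)\ge h+\varphi_{j-J}$, and in that case
\[
\psi(\omega)\le m_{n-j}(t-S(\omega))\,B_{n+1-j}(Y(\omega),y).
\]
Put $q:=\alpha_n/e$, which lies in $[\frac34,1]$ for large $n$. By Lemmas \ref{lem:ratio} and \ref{lem:bridge} and by \eqref{eq:convex},
\begin{align*}
\frac{\psi(\omega)}A&\le c\,Y(\omega)\,e^{\varepsilon j}\alpha_n^je^{-\alpha_nS(\omega)}\\
&=c\,Y(\omega)\,e^{-qY(\omega)}\exp\Big(j\big[1-q+\log q+(1-q)\varepsilon\big]\Big).
\end{align*}
The bracket is at most $-\frac12(1-q)^2+(1-q)\varepsilon\le\frac12\varepsilon^2$, and $n\varepsilon^2$ is bounded. Hence $\psi(\omega)\le cA\,e^{-(h+\varphi_{j-J})/2}$. Since $\sum_{|\omega|=j}\psi(\omega)=\e[\Z^-|\F_j]$, we obtain
\begin{equation}\label{eq:var}
\operatorname{Var}(\Z^-|\F_J)\le c\,e^{-h/2}A\;\e[\Z^-|\F_J].
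\end{equation}

\emph{Conclusion.} Let $\eta>0$, and let $n\to\infty$ and then $J\to\infty$. Since $\Z^+\ge\Z^-$, \eqref{eq:first} and the conditional Markov inequality give $\p(\Z^+-\Z^->\eta A)\to0$. Combining this with \eqref{eq:union}, \eqref{eq:first}, \eqref{eq:var} and the conditional Chebyshev inequality,
\[
\limsup_{n\to\infty}\p\big(|\Z_n(t)/A-2D|>3\eta\big)\le c\,e^{-h/2}+\e\big[\min(1,c\,\eta^{-2}e^{-h/2}D)\big].
\]
The right-hand side tends to $0$ as $h\to\infty$.
\end{proof}

\subsection{The survival probability}

In this subsection $\rho\in(0,1]$ is fixed, and constants may depend on it. For $i\ge1$ and $s>0$, put $\kappa_i(s):=g(v_i(s))/v_i(s)\in(0,1]$. By \eqref{eq:rec}, $u_i(s)=\kappa_i(s)\int_0^su_{i-1}$. Iterating this identity gives
\begin{equation}\label{eq:FK}
u_n(t)=\rho\,m_n(t)\,Q_n(t),\qquad Q_n(t):=\e\prod_{i=1}^n\kappa_i(U_{i+1}),
\end{equation}
where $U_1<\cdots<U_n$ are as in \eqref{eq:mto} and $U_{n+1}:=t$. The function $g(v)/v$ is decreasing and is at least $e^{-v}$, and $v_i\ge u_i$. So \eqref{eq:apriori} provides $\delta>0$ such that, for all $i\ge1$,
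\begin{equation}\label{eq:kappa}
1-\kappa_i(s)\le u_i(s)\le c\,e^{-d_i(s)/2},\qquad\quad\kappa_i(s)\le e^{-\delta}\quad\text{if }d_i(s)\le0.
\end{equation}

Under $\e^\alpha$, let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate $\alpha$. Put $\Pi_J:=\prod_{i=1}^J\kappa_i(\Gamma_{i+1})$ and
\[
C_\rho(\alpha):=\rho\,\e^\alpha[\Pi_\infty],\qquad C_\rho(\infty):=\rho .
\]
Conditioning on $\Gamma_{n+1}$ and using \eqref{eq:FK}, we get $\rho\,\e^\alpha[\Pi_n]=\alpha^{n+1}\int_0^\infty e^{-\alpha s}u_n(s)\,ds$. For $\rho=1$ this equals $\alpha^n\e[e^{-\alpha\tau_n}]$. Hence the limit defining $C(\alpha)$ exists, and $C=C_1$.

\begin{proposition}\label{prop:far}
If $n\to\infty$ and $\alpha_n\to\alpha\in(e,\infty]$, then $u_n(t)/m_n(t)\to C_\rho(\alpha)$, and $C_\rho(\alpha)>0$.
\end{proposition}

\begin{proof}
Fix $\alpha'\in(e,\alpha)$. Choose $\eta\in(0,1)$ so small that $\vartheta:=e^{-\eta}/(1-\eta e/\alpha')$ lies in $(0,1)$. Since $u_i(s)\le m_i(s)\le e^{es-i}$,
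\[
1-\kappa_i(s)\le\min(1,m_i(s))\le e^{\eta(es-i)}.
\]
For large $n$, for $i\le n$ and for every integer $l\ge1$,
\[
\e[U_{i+1}^l]=t^l\prod_{j=1}^l\frac{i+j}{n+j}\le\e^{\alpha'}[\Gamma_{i+1}^l].
\]
Therefore $\e[1-\kappa_i(U_{i+1})]\le e^{-\eta i}\,\e^{\alpha'}[e^{\eta e\Gamma_{i+1}}]\le c\,\vartheta^i$. Keeping only the first $J$ factors in \eqref{eq:FK} thus changes $Q_n(t)$ by at most $c\,\vartheta^J$.

If $\alpha<\infty$, the truncated expectation tends to $\e^\alpha[\Pi_J]$, by the remark following Lemma \ref{lem:ratio}. If $\alpha=\infty$, it tends to $1$, because $U_{J+1}\to0$ in probability. Letting $J\to\infty$ proves the convergence. Finally, for $\alpha<\infty$ we also have $\e^\alpha[1-\kappa_i(\Gamma_{i+1})]\le c\,\vartheta^i$, so $\Pi_\infty>0$ almost surely.
\end{proof}

\begin{proposition}\label{prop:moderate}
There is $\gamma_\rho\in(0,\infty)$ such that $\displaystyle u_n(t)\sim\gamma_\rho\,\frac zn\,m_n(t)$ whenever $z\to+\infty$ and $z=o(n)$.
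\end{proposition}

\begin{proof}
Fix $J\ge1$, take $n$ large, and let $r:=n-J$. Below, constants without an index do not depend on $J$. Put $X_i:=d_i(U_{i+1})$, so that $X_n=z$. Given $U_1,\dots,U_{J+1}$, the expectation of $\prod_{i=J+1}^n\kappa_i(U_{i+1})$ depends only on the value $y$ of $X_J$. Call it $R_n(y)$. We shall prove that
\begin{equation}\label{eq:R}
\frac nzR_n(y)\le c(1+y_+),\qquad\limsup_{n\to\infty}\Big|\frac nzR_n(y)-2y_+\Big|\le c(1+y_+)^{3/4}.
\end{equation}

Let $\ell$ be the affine function which agrees with $\frac32\log i$ at $i=J$ and at $i=n$. Given $X_J=y$, the sequence
\[
Y_j:=n-j+\ell(n-j)-eU_{n+1-j},\qquad0\le j\le r,
\]
is a bridge from $z$ to $y$ with $r$ steps. Its slope is $1+\frac3{2r}\log(n/J)$, which tends to $1$. For $i=n-j$, the difference $\frac32\log i-\ell(i)$ is nonnegative by concavity. It is at most $\frac32\log(i/J)\le\frac32\log(1+r-j)$, and also at most $\frac{3j}{2r}\log(n/J)\le\frac32\log(1+j)$. Thus
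\begin{equation}\label{eq:XY}
Y_j\le X_{n-j}\le Y_j+\varphi_j .
\end{equation}

\emph{Lower bound.} Let $y\ge4$ and $h:=\sqrt y$. If $Y_j\ge h+\varphi_j$ for all $j$, then \eqref{eq:kappa} and \eqref{eq:XY} show that the product of the $\kappa_i$ is at least $1-ce^{-h/2}$. Hence $R_n(y)\ge(1-ce^{-h/2})\,B_r^-(z-h,y-h)$, and Lemma \ref{lem:bridge} gives
\begin{equation}\label{eq:Rlow}
\liminf_{n\to\infty}\frac nzR_n(y)\ge2y-c\,y^{3/4}.
\end{equation}

\emph{Upper bound.} Let $K:=\lfloor\frac13\max_{J\le i\le n}(-X_i)_+\rfloor$. We have $X_{i+1}-X_i\le1+\frac32\log2<3$ and $X_n>0$. So if $K\ge1$, the sequence $X$ stays nonpositive for at least $K$ steps after its minimum. By \eqref{eq:kappa}, the product of the $\kappa_i$ is at most
\[
e^{-\delta K}=\sum_{l\ge0}p_l\,1_{\{K\le l\}},\qquad p_l:=(1-e^{-\delta})e^{-\delta l}.
\]
If $K\le l$, then $Y_j\ge-3l-3-\varphi_j$ for all $j$, by \eqref{eq:XY}. Therefore
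\[
R_n(y)\le\sum_{l\ge0}p_l\,B_r^+(z+3l+4,\,y+3l+4)\,1_{\{y\ge-3l-3\}}.
\]
Lemma \ref{lem:bridge} now gives the first bound in \eqref{eq:R}. With dominated convergence, it also gives $\limsup_n\frac nzR_n(y)\le2y_++c(1+y_+)^{3/4}$. Together with \eqref{eq:Rlow}, this proves \eqref{eq:R}.

\emph{Conclusion.} We have
\[
Q_n(t)=\e\Big[R_n(X_J)\prod_{i=1}^J\kappa_i(U_{i+1})\Big].
\]
By Lemma \ref{lem:ratio}, the density of $(U_1,\dots,U_{J+1})$ converges to that of $(\Gamma_1,\dots,\Gamma_{J+1})$ under $\e^e$, and it is at most $c_Je^{-2s_{J+1}}$ for large $n$. Also $X_J\le J+\frac32\log J$. Put
\[
a_J:=\e^e\big[\Pi_J\,d_J(\Gamma_{J+1})_+\big]<\infty,\qquad b_J:=\e^e[\Pi_J]\le1.
\]
Then \eqref{eq:R}, dominated convergence and H\"older's inequality give
\begin{equation}\label{eq:aJ}
\limsup_{n\to\infty}\Big|\frac nzQ_n(t)-2a_J\Big|\le c\,(a_J+b_J)^{3/4}b_J^{1/4}\le c\,(1+a_J)\,b_J^{1/4}.
\end{equation}
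Under $\e^e$, the sequence $e\Gamma_i-i$ is a centered random walk of variance $1$. By the law of the iterated logarithm, $d_i(\Gamma_{i+1})\le0$ for infinitely many $i$. So $b_J\to0$ by \eqref{eq:kappa}.

By \eqref{eq:aJ} with $J=1$, the sequence $\frac nzQ_n(t)$ is bounded. If $q$ is one of its limit points, then $|q-2a_J|\le c(1+a_J)b_J^{1/4}$ for all $J$, which forces $2a_J\to q$. Thus the sequence converges to $2\lim_Ja_J$, a number which does not depend on the sequence $(n,t)$. We set $\gamma_\rho:=2\rho\lim_Ja_J$.

To see that $\gamma_\rho>0$, choose $y_0\ge4$ such that the right-hand side of \eqref{eq:Rlow} is at least $1$ for $y\ge y_0$, and fix $J>y_0$. Fatou's lemma gives $q\ge\e^e[\Pi_J\,1_{\{d_J(\Gamma_{J+1})\ge y_0\}}]>0$.
\end{proof}

\subsection{Back to the $N$-ary tree}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the function $C$. Let $\alpha^{(l)}\in(e,\infty)$ tend to $\alpha\in[e,\infty]$. By Proposition \ref{prop:far}, we can choose $n=n_l\to\infty$ so fast that, with $t=n/\alpha^{(l)}$,
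\[
\frac{u_n(t)}{m_n(t)}\sim C_\rho(\alpha^{(l)})\qquad\text{and}\qquad\frac{\log n}n=o\big(\alpha^{(l)}-e\big).
\]
If $\alpha>e$, Proposition \ref{prop:far} applied along this sequence gives $C_\rho(\alpha^{(l)})\to C_\rho(\alpha)$. If $\alpha=e$, then $z\to+\infty$ and $z/n\sim(\alpha^{(l)}-e)/e$, so Proposition \ref{prop:moderate} gives $C_\rho(\alpha^{(l)})\sim\gamma_\rho(\alpha^{(l)}-e)/e$. This proves the assertions on $C=C_1$, with
\begin{equation}\label{eq:cstar}
c_*:=\frac{\gamma_1\,e^{-3/2}}{\sqrt{2\pi}} .
\end{equation}

Now take $n=k$ and $t=N$. If $k/N\to e$, then $z=\zeta+\frac32+o(1)$ and $z=o(n)$. So (i) follows from Propositions \ref{prop:bulk} and \ref{prop:near} and Lemma \ref{lem:compare}.

For (ii), Lemma \ref{lem:compare} with $\rho=1$ gives $\P_0(Z_{N,k}\ge1)\sim u_k(N)$. By passing to subsequences, we may assume that $k/N\to\alpha\in[e,\infty]$. Then $e+\zeta/N\to\alpha$. If $\alpha>e$, we use Proposition \ref{prop:far} and the continuity of $C$. If $\alpha=e$, Proposition \ref{prop:moderate} gives $u_k(N)/m_k(N)\sim\gamma_1\zeta/(eN)\sim C(e+\zeta/N)$.
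\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
Stirling's formula gives $m_k(N)\sim A_N$, and $\zeta\sim\frac32\log N$ when $\alpha=e$. So only the almost sure statement needs a proof. Markov's inequality gives $\P_0(Z_{N,k}\ge N^2m_k(N))\le N^{-2}$.

For the lower bound, let $t:=N-4\log N$. By Proposition \ref{prop:bulk} and Lemma \ref{lem:compare}, there is $\eta>0$ such that $\P_{1-t/N}(Z_{N,k-1}\ge\eta\,m_{k-1}(t))\ge\frac12$ for large $N$. Hence each child of the root, independently and with probability at least $2(\log N)/N$, has a label below $1-t/N$ and at least $\eta\,m_{k-1}(t)$ accessible descendants in generation $k$. It follows that $\P_0(Z_{N,k}<\eta\,m_{k-1}(t))\le N^{-2}$. Both $\log m_k(N)$ and $\log m_{k-1}(t)$ equal $\theta(\alpha)N+O(\log N)$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{The critical window and early extinction}\label{s:critical}

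\subsection{Proof of Theorem \ref{thm:window}}

We pass from the tail to the window by conditioning on the first generations, as in \cite{LS,Aidekon}.

\begin{proposition}\label{prop:window}
If $n\to\infty$ and $z\to x\in\mathbb R$, then for every $\rho\in(0,1]$,
\[
\e\big[(1-\rho)^{\Z_n(t)}\big]\to\e\Big[\exp\Big(-\frac{\gamma_\rho}{\sqrt{2\pi}}\,e^{-x}D\Big)\Big].
\]
Moreover, $\gamma_\rho\to0$ as $\rho\downarrow0$.
\end{proposition}

\begin{proof}
Write $\gamma':=\gamma_\rho/\sqrt{2\pi}$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
m_n(s)\sim\frac{n\,e^{-d_n(s)}}{\sqrt{2\pi}}\qquad\text{when }n\to\infty\text{ and }d_n(s)=o(\sqrt n).
\end{equation}
Let $\eta>0$. There is $y_0>0$ such that
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\Big|\frac{u_n(s_n)}{\gamma'ye^{-y}}-1\Big|\le\eta\qquad\text{whenever }d_n(s_n)\to y\in[y_0,\infty).
\end{equation}
Otherwise a diagonal sequence, along which $d_n(s_n)\to\infty$ slowly, would contradict Proposition \ref{prop:moderate} and \eqref{eq:stirling}.

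For fixed $J$, with $u_{n-J}=0$ on the negative half-line,
\[
\e\big[(1-\rho)^{\Z_n(t)}\,\big|\,\F_J\big]=\prod_{|\omega|=J}\big(1-u_{n-J}(t-S(\omega))\big).
\]
Here $d_{n-J}(t-S(\omega))=x+V(\omega)+o(1)$, uniformly in $\omega$. By \eqref{eq:apriori}, for large $n$ we have $u_{n-J}(t-S(\omega))\le c\,e^{-(x+V(\omega))/2}$. These bounds are almost surely summable, and they are all at most $c\,e^{-(x+M_J)/2}$. On the event $\{x+M_J\ge y_0\}$, dominated convergence and \eqref{eq:tail} show that the limit points of $\sum_{|\omega|=J}u_{n-J}(t-S(\omega))$ lie between $1-\eta$ and $1+\eta$ times
\[
\gamma'e^{-x}\sum_{|\omega|=J}(x+V(\omega))\,e^{-V(\omega)}.
\]
As $J\to\infty$, we have $M_J\to\infty$ and $\sum_{|\omega|=J}e^{-V(\omega)}\le D_J/M_J\to0$, so this expression tends to $\gamma'e^{-x}D$. Letting $n\to\infty$, then $J\to\infty$, then $\eta\to0$, we obtain the first claim by bounded convergence.

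Next, the sequence $\Z_n(t_n)$ is tight. If not, there would be $L_n\to\infty$ such that $\p(\Z_n(t_n)\ge L_n)$ stays bounded away from $0$ along a subsequence. Choose $s_n>t_n$ such that $y_n:=-d_n(s_n)$ tends to infinity, with $y_n=o(\sqrt n)$ and $y_ne^{y_n}=o(L_n)$. By Proposition \ref{prop:near} and \eqref{eq:stirling}, $\Z_n(s_n)/L_n\to0$ in probability. This is impossible, since $\Z_n(s_n)\ge\Z_n(t_n)$.

Tightness and the first claim with $x=0$ give $\e[\exp(-\gamma_\rho D/\sqrt{2\pi})]\to1$ as $\rho\downarrow0$. Since $D>0$, this means that $\gamma_\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
We start with (ii). For $s\in[0,1)$,
\[
1-\E_0\big[s^{Z_{N,k}}\,\big|\,Z_{N,k}\ge1\big]=\frac{1-\E_0[s^{Z_{N,k}}]}{\P_0(Z_{N,k}\ge1)}.
\]
By Lemma \ref{lem:compare} and Propositions \ref{prop:far} and \ref{prop:moderate}, this ratio tends to $C_{1-s}(\alpha)/C_1(\alpha)$ if $\alpha>e$, and to $\gamma_{1-s}/\gamma_1$ if $\alpha=e$. Both limits vanish as $s\uparrow1$, because $C_\rho(\alpha)\le\rho$ and $\gamma_\rho\to0$. The continuity theorem for generating functions gives convergence to a probability law $\nu_\alpha$. The generating function of $\nu_e$ is $f(s)=1-\gamma_{1-s}/\gamma_1$.

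In (i), we have $d_k(N)\to x+\frac32$. By Lemma \ref{lem:compare}, Proposition \ref{prop:window} and \eqref{eq:cstar},
\[
\E_0\big[s^{Z_{N,k}}\big]\to\e\big[\exp\big(-c_*e^{-x}D\,(1-f(s))\big)\big],\qquad0\le s<1.
\]
This is the generating function of the announced limit. The case $s=0$ gives \eqref{eq:height} with the supremum restricted to any bounded range of $\zeta$. Both terms in \eqref{eq:height} are nondecreasing in $k$, and the second tends to $0$ as $\zeta\to-\infty$ and to $1$ as $\zeta\to+\infty$. So the restriction can be removed.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ext}}

Take $\rho=1$ and $n:=k-1$, and put
\[
\mu_n:=\e[\tau_n]=\int_0^\infty(1-u_n),\qquad\mu_n^{(N)}:=\int_0^N\big(1-u_n^{(N)}\big).
\]
By \eqref{eq:recN}, $\P_0(Z_{N,k}=0)=(\mu_n^{(N)}/N)^N$. By \eqref{eq:apriori}, $u_{n-1}\ge c'$ on $[t_n,\infty)$. Hence, for $y\ge0$,
\begin{equation}\label{eq:right}
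v_n(t_n+y)\ge c'y,\qquad\p(\tau_n>t_n+y)=e^{-v_n(t_n+y)}\le e^{-c'y}.
\end{equation}
Together with \eqref{eq:apriori}, this shows that $\tau_n-t_n$ is uniformly integrable. It converges in law by Fact \ref{fact:A}(c), so $\mu_n-t_n$ converges. This is the stated expansion of $\e[\tau_{k-1}]$.

It remains to compare $\mu_n^{(N)}$ with $\mu_n$. By Lemma \ref{lem:compare} and \eqref{eq:recN}, on $[0,N]$,
\[
0\le u_n^{(N)}-u_n\le e^{-v_n}-\Big(1-\frac{v_n}{N-1}\Big)_+^N\le\frac4N\,(v_n+v_n^2)\,e^{-v_n}.
\]
For the last inequality, use $\log(1-w)\ge-w-w^2$ when $w:=v_n/(N-1)\le\frac12$, and $v_n\ge N/4$ otherwise. Now $(v_n+v_n^2)e^{-v_n}\le c\min(u_n,e^{-v_n/2})$. The integral of this function over $[0,t_n]$ is bounded by \eqref{eq:apriori}, and its integral over $[t_n,\infty)$ is bounded by \eqref{eq:right}.

Put $y:=N-t_n$. Since $k\le eN$ for large $N$, we have $ey\ge-\zeta-\frac32\to\infty$. Using \eqref{eq:right} for the integral over $[N,\infty)$, we get
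\[
0\le\mu_n-\mu_n^{(N)}\le\frac cN+c\,e^{-c'y}.
\]
Since $\mu_n\sim n/e$ and $N\le cn+y$,
\[
0\le N\,\frac{\mu_n-\mu_n^{(N)}}{\mu_n}\le\frac cn+c(1+y)e^{-c'y}\to0 .
\]
Thus $(\mu_n^{(N)}/\mu_n)^N\to1$, which proves the first assertion. The formula for $k=\lfloor\alpha N\rfloor$ follows by inserting the expansion of $\mu_{k-1}$. \qed

\begin{thebibliography}{99}

\bibitem{AF} L.~Addario-Berry and K.~Ford. Poisson--Dirichlet branching random walks. {\em Ann. Appl. Probab.}, 23:283--307, 2013.

\bibitem{Aidekon} E.~A\"id\'ekon. Convergence in law of the minimum of a branching random walk. {\em Ann. Probab.}, 41:1362--1426, 2013. arXiv:1101.1810.

\bibitem{ADL} C.~Atamanchuk, L.~Devroye, and G.~Lugosi. Uniform temporal trees. arXiv:2501.13044, 2025.

\bibitem{Biggins} J.~D. Biggins. Uniform convergence of martingales in the branching random walk. {\em Ann. Probab.}, 20:137--151, 1992.

\bibitem{Bramson} M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. {\em Mem. Amer. Math. Soc.}, 44(285), 1983.

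\bibitem{Chataignier} L.~Chataignier. Upper moderate deviation probabilities for the maximum of branching Brownian motion. Preprint, 2025.

\bibitem{CL} L.~Chataignier and L.~Luo. Upper moderate deviation probabilities for the maximum of a branching random walk. arXiv:2601.08766, 2026.

\bibitem{Chen} X.~Chen. Increasing paths on $N$-ary trees. arXiv:1403.0843, 2014.

\bibitem{CHL} A.~Cortines, L.~Hartung, and O.~Louidor. The structure of extreme level sets in branching Brownian motion. {\em Ann. Probab.}, 47:2257--2302, 2019.

\bibitem{Flath} G.~Flath. The number of particles at sublinear distances from the tip in branching Brownian motion. Preprint, 2025.

\bibitem{Ford} K.~Ford. Sharp probability estimates for generalized Smirnov statistics. {\em Monatsh. Math.}, 153:205--216, 2008. arXiv:math/0609224.

\bibitem{FHN} M.~Fuchs, H.-K. Hwang, and R.~Neininger. Profiles of random trees: limit theorems for random recursive trees and binary search trees. {\em Algorithmica}, 46:367--407, 2006.

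\bibitem{Itoh} Y.~Itoh. Continuum cascade model: branching random walk for traveling wave. arXiv:1507.04379, 2015.

\bibitem{LS} S.~P. Lalley and T.~Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. {\em Ann. Probab.}, 15:1052--1061, 1987.

\bibitem{Luo} L.~Luo. Precise upper deviation estimates for the maximum of a branching random walk. arXiv:2403.03687, 2024.

\bibitem{Madaule} T.~Madaule. Convergence in law for the branching random walk seen from its tip. {\em J. Theoret. Probab.}, 30:27--63, 2017.

\bibitem{NK} S.~Nowak and J.~Krug. Accessibility percolation on $n$-trees. {\em Europhys. Lett.}, 101:66004, 2013.

\bibitem{RZ} M.~I. Roberts and L.~Z. Zhao. Increasing paths in regular trees. {\em Electron. Commun. Probab.}, 18(87):1--10, 2013.

\bibitem{Rouault} A.~Rouault. Precise estimates of presence probabilities in the branching random walk. {\em Stochastic Process. Appl.}, 44:27--39, 1993.

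\end{thebibliography}

\end{document}
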